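\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\List}{\mathrm{list}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\title{The Space Cost of Vizing's Theorem in a Stream}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study edge-coloring in the W-streaming model, where the edges of a simple $n$-vertex graph of maximum degree $d$ are read once, in adversarial order, and their colors are written to an output stream. Vizing's Theorem guarantees that $d+1$ colors suffice. Saneian and Behnezhad, and independently Ghosh and Stoeckl, showed in 2024 that $O(d)$ colors can be achieved in sublinear space. This left open whether Vizing's bound can be reached in sublinear space, and if not, how closely it can be approached.

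We show that the space needed for $d+q$ colors is $nd/q$, up to polylogarithmic factors, whenever $1\le q\le d^{1/20}$ and $n\ge100d$. The lower bound holds for randomized algorithms and for all $q$ up to a constant times $\sqrt d$. In particular, using $d+O(1)$ colors takes asymptotically as many bits as writing down the graph. The matching algorithm is randomized. It adapts the partition, prune, and repair strategy of sequential edge-coloring to a setting in which almost no edge can be recolored.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An \emph{edge-coloring} gives each edge of a graph a color so that the edges at any one vertex have distinct colors. Let $G$ be a simple graph with $n$ vertices and maximum degree $d$. Vizing~\cite{Viz64} proved that $d+1$ colors always suffice. With the whole graph in memory, such a coloring can be found in $O(|E|\sqrt n)$ time by the algorithms of Sinnamon~\cite{Sin19}, which refine those of Gabow et al.~\cite{GNKLT85}, and in near-linear time by the algorithm of Assadi et al.~\cite{ABB25}.

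This paper is about graphs that do not fit in memory. In the \emph{W-streaming} model~\cite{DFR09}, an algorithm reads the edges once and writes its answer to an output stream. It may hold an edge for a while before announcing its color, but an announced color is final. Storing the graph takes $O(nd)$ words, so we call $o(nd)$ space \emph{sublinear}.

Behnezhad et al.~\cite{BDH19} began the study of this problem with an algorithm that uses $O(d^2)$ colors and $\Ot(n)$ space.\footnote{$\Ot$ hides factors polylogarithmic in $n$.} Tradeoffs between colors and space followed~\cite{CL21,ASZ22}. For near-linear space, the palette was later reduced to about $d^{3/2}$~\cite{SB24,CMZ24} and then to about $d^{4/3}$~\cite{CCZ25}. Saneian and Behnezhad~\cite{SB24} and Ghosh and Stoeckl~\cite{GS24} obtained $O(d)$ colors in $\Ot(n\sqrt d)$ space. If the edges arrive in random order, $d+o(d)$ colors can be achieved in $\Ot(n)$ space~\cite{CL21}. On the other side, Chang, Mishra, Nguyen, and Salim~\cite{CMNS24} proved that $2d-1$ colors require $\Omega(n)$ bits. We know of no larger published lower bound in this model, even for $d+1$ colors.

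In the related \emph{online} model, memory is unlimited but each edge must be colored as it arrives. There, $d+o(d)$ colors suffice when $d=\omega(\log n)$~\cite{BSVW24}, and $d+\Omega(\sqrt d)$ are necessary~\cite{CPW19}. This lower bound does not cover streaming algorithms, because they can postpone their decisions. So two questions remain. Can Vizing's bound be achieved in sublinear space? If not, how much space does each extra color save?

\subsection*{Contributions}

We answer the first question in the negative, and we answer the second for up to $d^{1/20}$ extra colors.

\begin{itemize}
\item \textproc{Stream-Color} finds a $(d+q)$-edge-coloring in one pass and $\Ot(nd/q)$ space, for every $1\le q\le d^{1/20}$ (Theorem~\ref{thm:upper}). For example, it achieves $d+d^{1/20}$ colors in $\Ot(nd^{19/20})$ space. This is fewer colors than any online algorithm can guarantee.

\item Every one-pass algorithm that uses $d+q$ colors needs $\Omega\bigl(\frac{nd}{q}\log\frac nd\bigr)$ bits, for $1\le q\le \sqrt d/10^5$ and $n\ge100d$ (Theorem~\ref{thm:lower}). For constant $q$, this is within a constant factor of the number of bits needed to describe $G$.
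\end{itemize}

We have not optimized the exponent $1/20$ or the logarithmic factors. For larger $q$ our bounds do not match, and we leave that range open.

The algorithm follows the strategy that Sinnamon~\cite{Sin19} distilled from~\cite{Gab76,GNKLT85}: split the graph into subgraphs of small degree, color them with separate palettes, uncolor a few edges, and repair. In that work the repair may flip any alternating path in the graph. Here nearly all edges have left memory before the repair begins. Our main task is to color those edges so that a repair is still possible, whatever the rest of the graph turns out to be.

Several other ideas are borrowed. Private random orders on the palette appear in~\cite{SB24,GS24}. Random flips of alternating paths are a form of dependent rounding~\cite{GKPS06}. Describing a set by a small fingerprint goes back to Kleitman and Winston~\cite{KW82}. Lemma~\ref{lem:sample} follows the approach of Karger~\cite{Kar99} and of Goel, Kapralov, and Khanna~\cite{GKK10}, who count cuts in order to analyze edge sampling. Assadi~\cite{Ass25} uses matchings that miss every vertex only rarely to get close to $d$ colors. Finally, our lower bound rests on random fluctuations in the colors already used, in the spirit of the online bound of~\cite{CPW19}.

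Section~\ref{sec:strategy} describes the strategy. Section~\ref{sec:main} states \textproc{Stream-Color} and analyzes it from the guarantees of two subroutines. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:tools} collects the tools needed for the subroutines, which are presented in Sections~\ref{sec:epoch} and~\ref{sec:fill}.

\section{Edge-coloring in One Pass}
\label{sec:strategy}

\subsection{Preliminaries}

The algorithm is given $n$ and the degree bound $d$. The graph and the order of its edges are fixed before any random choices are made. A run \emph{succeeds} if it writes each edge exactly once, writes no other edge, and produces an edge-coloring within the allowed number of colors. A word has $O(\log n)$ bits, and logarithms are in base 2. \emph{With high probability} means with probability $1-O(n^{-5})$. We assume that $n$ is larger than a suitable constant.

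For the upper bound we also assume that $G=(V,E)$ is $d$-regular. Appendix~\ref{app:regular} shows how to arrange this at the cost of a constant factor in $n$.

In a partial edge-coloring, a color is \emph{missing} at $v$ if no edge at $v$ has it. The edges of any two colors form vertex-disjoint paths and even cycles. To \emph{flip} one of these components is to exchange the two colors on it.

\subsection{Strategy}

We use a \emph{main palette} of slightly fewer than $d$ colors, divided into equal \emph{blocks}. The stream is read in \emph{epochs}, each small enough to store. The first three steps below are applied to each epoch, and the fourth is applied once at the end.

\begin{description}
\item[\emph{Partition.}] Set aside a small random sample of \emph{reserved} edges. Distribute almost all other edges among the blocks, in such a way that each vertex uses each block in only one epoch.

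\item[\emph{Shuffle.}] Color the edges of each block by Vizing's Theorem. Then randomize this coloring as described in Section~\ref{sec:reverse}.

\item[\emph{Prune.}] Uncolor a few random edges, so that every main color is missing at a small random set of vertices. Write out the edges that are still colored, and keep the others.

\item[\emph{Repair.}] For each main color $\alpha$, use reserved edges to match almost all vertices at which $\alpha$ is missing, and color this matching by $\alpha$. The edges that remain have small degree. Color them with new colors.
\end{description}

Why might the repair fail? Suppose that $G$ contains a bipartite piece with few edges leaving it. If $\alpha$ is missing at many more vertices on one side than on the other, no matching can cover them. Only the $\alpha$-colored edges that leave the piece can create such an imbalance, and reserved edges that leave the piece can correct it. So we need the imbalance to be a small fraction of the boundary, although we do not yet know the pieces when we choose the colors.

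\subsection{Euler Partitions in Reverse}
\label{sec:reverse}

An Euler partition halves a graph by assigning the edges of each tour alternately to two subgraphs. We perform the same kind of split on a graph that is already colored. Name the colors of a block by the strings in $\{0,1\}^j$. In round $i$, pair the colors that differ only in bit $i$, and flip each component of each pair independently with probability $1/2$. Each component is then split alternately between the two values of bit $i$. After $j$ rounds, every edge has a uniformly random color in its block.

A flip changes the missing colors only at the two ends of a path. It therefore changes the imbalance of any piece by a constant, however long the path is. This is the fact that makes our upper bound tight.

\section{Stream-Color}
\label{sec:main}

Let $L=\lceil\log n\rceil$. If $q<2L^{11}$, we store the graph and color it by Vizing's Theorem. Otherwise, let $t$ be the largest power of two with $t\le q/L^7$. Then $L^4\le t\le d^{1/20}$. Define
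\[
p=\frac1t,\qquad \rho=L^3p,\qquad N=t^3+t,\qquad w=\Bigl\lceil \frac d{t^3}\Bigr\rceil,\qquad D=t^5,\qquad K=\Bigl\lfloor\frac{(1-\rho)Nw}{D}\Bigr\rfloor .
\]
The main palette consists of $K$ blocks of $D$ colors each. Since $d\le Nw\le(1+2p^2)d$, its size is $KD=(1-\rho\pm O(p^2))d$, which is less than $d$. Let $M(v)$ denote the set of \emph{main} colors missing at $v$. The stream is cut into at most $t$ epochs of at most $\lceil nd/(2t)\rceil$ edges each.

\begin{algorithmic}[1]
\Procedure{Stream-Color}{{}}
\State Choose $h_v(b)\in[N]$ uniformly and independently for every vertex $v$ and block $b$
\For{each epoch $F$}
\State \textproc{Color-Epoch}$(F)$
\EndFor
\State \textproc{Fill-Colors}$()$
\State Color the remaining edges with new colors by Vizing's Theorem
\EndProcedure
\end{algorithmic}

Both subroutines use only main colors and keep the partial edge-coloring legal. With high probability they have the following guarantees (Lemmas~\ref{lem:typical} and~\ref{lem:fill}).

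\begin{itemize}
\item The calls to \textproc{Color-Epoch} use $O(\rho nd)$ words. They leave in memory all uncolored edges and all the sets $M(v)$.
\item \textproc{Fill-Colors} uses $O(\rho nd)$ words. When it finishes, $|M(v)|=O(L^6t)$ for every $v$.
\end{itemize}

The algorithm gives up if it would exceed this space or if one of its steps cannot be carried out.

\begin{theorem}
\label{thm:upper}
For $1\le q\le d^{1/20}$, \textproc{Stream-Color} finds a $(d+q)$-edge-coloring with high probability, using one pass and $O\bigl(\frac{nd}q\log^{11}n\bigr)$ words.
\end{theorem}
\begin{proof}
The case $q<2L^{11}$ is immediate. Otherwise, after \textproc{Fill-Colors} each vertex $v$ has exactly $d-KD+|M(v)|$ uncolored edges. The last step thus needs at most $d-KD+O(L^6t)+1$ new colors. Together with the main palette, this makes $d+O(L^6t)\le d+q$ colors. The space is $O(\rho nd)=O(L^{10}nd/q)$ words.
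\end{proof}

\section{A Matching Lower Bound}
\label{sec:lower}

We first feed the algorithm a large random graph, most of which it must color before reading further. We then attach a few random vertices of that graph to a dense bipartite gadget. Their colors unbalance the two sides of the gadget by more than $q$ extra colors can absorb.

\begin{theorem}
\label{thm:lower}
Let $n\ge100d$ and $1\le q\le\sqrt d/10^5$. Any one-pass algorithm that finds a $(d+q)$-edge-coloring with probability at least $2/3$ uses $\Omega\bigl(\frac{nd}q\log\frac nd\bigr)$ bits. This holds even if its random bits are not counted as memory.
\end{theorem}
\begin{proof}
Put $a=\lfloor d/100\rfloor$, $r=\lfloor (n-4d)/(101a)\rfloor$, and $k=(10^5q)^2$. Then $r\ge n/(2d)\ge50$ and $k\le d$.

\emph{The input.} The first phase of the stream is a random $r$-lift $G_1$ of $K_{100a,a}$. That is, each vertex is replaced by $r$ copies, and each edge by an independent, uniformly random perfect matching between the copies of its ends. One side $A$ of $G_1$ has $100ar=\Omega(n)$ vertices, each of degree $a$. The other side has $|A|/100$ vertices, each of degree $100a\le d$. Since $(r-i)!/r!\le(e/r)^i$, any fixed set of $y$ pairs lies in $G_1$ with probability at most $(e/r)^y$.

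Fix a simple bipartite graph with $2d$ vertices on each side, in which $k$ vertices of each side have degree $d-a$ and the others have degree $d$. It exists by the Gale--Ryser theorem: for $i\le d$, any $i$ degrees on one side sum to at most $id\le i(2d-k)$, and for $i>d$ the condition is automatic.

The second phase is a copy of this graph, which we call the \emph{gadget}. Independently of $G_1$, choose distinct vertices $u_1,u_1',\dots,u_k,u_k'\in A$ uniformly at random, and choose independent uniform signs $\sigma_1,\dots,\sigma_k$. These $2k$ vertices take the positions of degree $d-a$. We place $u_i$ on the left and $u_i'$ on the right if $\sigma_i=1$, and the other way around if $\sigma_i=-1$. All other positions go to unused vertices. The whole graph is simple and has maximum degree $d$, and all $4d$ vertices of the gadget have degree exactly $d$ in it.

Fix the random bits of the algorithm so that it succeeds with probability at least $2/3$ on this distribution. Call an edge of $G_1$ \emph{pending} if it is not written during the first phase. Let $y=a|A|/(10^4\sqrt k)$. Let $\mathcal A$ be the event that at most $y$ edges are pending and that the other edges of $G_1$ have been legally colored. This event depends only on $G_1$.

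\emph{Few pending edges lead to failure.} Fix $G_1$ such that $\mathcal A$ holds. For $v\in A$, let $C(v)$ be the set of colors on the non-pending edges of $G_1$ at $v$. Let $P$ be the number of pending edges at the $2k$ chosen vertices, and let $I=\sum_i|C(u_i)\cap C(u_i')|$.

We have $\E P\le 2a\sqrt k/10^4$. Each color lies in at most $|A|/100$ of the sets $C(v)$, so $\E I\le ka/100$. By Markov's inequality, with probability at least $0.95$ both $P\le a\sqrt k/50$ and $I\le ka/4$. In that case
\[
\sum_i|C(u_i)\,\triangle\,C(u_i')|=2ka-P-2I\ge ka .
\]
Fix such a choice of vertices. For each color $\alpha$, let $m_\alpha\le k$ count the indices $i$ with $\alpha\in C(u_i)\triangle C(u_i')$, and put
\[
Y_\alpha=\sum_i\sigma_i\bigl(\mathbf 1[\alpha\in C(u_i)]-\mathbf 1[\alpha\in C(u_i')]\bigr),\qquad
Y=\sum_\alpha|Y_\alpha|,\qquad R=\sum_\alpha\sqrt{m_\alpha}.
\]
Then $R\ge\sum_\alpha m_\alpha/\sqrt k\ge a\sqrt k$. Khintchine's inequality with its optimal constant~\cite{Sza76} states that $\E|Y_\alpha|\ge\sqrt{m_\alpha/2}$, so $\E Y\ge R/\sqrt2$. Minkowski's inequality gives $\E Y^2\le R^2$. By the Paley--Zygmund inequality, $Y\ge\E Y/20\ge a\sqrt k/30$ with probability at least $0.95^2/2>0.45$.

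Now suppose that the run succeeds. At a vertex of the gadget, a color $\alpha$ is on a gadget edge, on a non-pending edge of $G_1$, on a pending edge, or missing. The two sides have the same size, and the gadget edges of color $\alpha$ cover equally many vertices on each side. So $|Y_\alpha|$ is at most the number of gadget vertices at which $\alpha$ is missing or on a pending edge. Summing over $\alpha$,
\[
Y\le 4dq+P\le \frac{404\,a\sqrt k}{10^5}+\frac{a\sqrt k}{50}<\frac{a\sqrt k}{30}.
\]
Hence, given $\mathcal A$, the run fails with probability at least $0.95\cdot0.45>0.42$.

\emph{Many pending edges take space.} It follows that with probability at least $2/3-0.58>0.08$, the run succeeds and more than $y$ edges are pending. Suppose that the algorithm has $S$ bits of memory, and fix the gadget. The output after the first phase is determined by the memory at the end of that phase, so it has at most $2^S$ possible values. In a successful run it contains every pending edge, and every pair in it that joins the two sides of $G_1$ is an edge of $G_1$. A union bound gives $2^S(e/r)^y\ge0.08$. Therefore
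\[
S\ge y\log(r/e)-4=\Omega\Bigl(\frac{nd}q\log\frac nd\Bigr).\qedhere
\]
\end{proof}

It remains to present the two subroutines of \textproc{Stream-Color}.

\section{Matchings, Fingerprints, and Martingales}
\label{sec:tools}

For a graph $H$, let $e_H(X,Y)$ count the \emph{ordered} pairs $(u,v)\in X\times Y$ with $uv\in H$. For a matrix $z$, let $z(X,Y)$ be the sum of its entries in $X\times Y$.

\subsection{Fractional Matchings}

\begin{definition}
A \emph{$(\kappa,\gamma)$-matching} of a graph assigns weights in $[0,\kappa]$ to its edges so that the total weight at every vertex lies in $[1-\gamma,1]$.
\end{definition}

We use two classical results; see~\cite{Sch03}. The first is Hoffman's circulation theorem applied to the bipartite double cover, after which one averages the two copies of each edge.

\begin{theorem*}[Hoffman]
A graph $H$ on vertex set $U$ has a $(\kappa,\gamma)$-matching if
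\[
(1-\gamma)|S|\le|T|+\kappa\,e_H(S,U\setminus T)\qquad\text{for all }S,T\subseteq U.
\]
\end{theorem*}

\begin{theorem*}[Edmonds]
Nonnegative edge weights are a convex combination of matchings if the weight at every vertex is at most $1$ and the weight inside every set of odd size $y$ is at most $(y-1)/2$.
\end{theorem*}

\subsection{Fingerprints}

A small subset of a set suffices to estimate how strongly each vertex is attached to that set.

\begin{lemma}
\label{lem:finger}
Let $z$ be a $V\times V$ matrix with entries in $[0,\zeta]$, and suppose that $r=\zeta L^2\le1$. Every $X\subseteq V$ has a subset $Q$, called a \emph{fingerprint} of $X$, such that $|Q|\le2r|X|$ and
\[
\bigl|z(v,Q)/r-z(v,X)\bigr|\le0.01\max\{1,z(v,X)\}\qquad\text{for all }v\in V.
\]
\end{lemma}
\begin{proof}
Put each element of $X$ in $Q$ independently with probability $r$. Then $z(v,Q)/r$ is a sum of independent terms in $[0,L^{-2}]$ with mean $z(v,X)$. By Chernoff's bound, the estimate fails at $v$ with probability $e^{-\Omega(L^2)}$. By Markov's inequality, $|Q|\le2r|X|$ with probability at least $1/2$.
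\end{proof}

\subsection{Concentration}

We use the following form of Janson's inequality~\cite[Theorem 2.14]{JLR00}.

\begin{theorem*}[Janson]
Let $Y$ count how many sets of a given family lie in a random subset whose elements are chosen independently. Let $\Lambda$ be the sum, over all ordered pairs of intersecting members of the family (including each member paired with itself), of the probability that both lie in the random subset. Then $\Pr[Y\le\E Y-z]\le\exp(-z^2/(2\Lambda))$ for $z>0$.
\end{theorem*}

The next lemma concerns a process whose steps may change many edges while barely changing the sum that we care about.

\begin{lemma}
\label{lem:martingale}
Let $x$ be a martingale of nonnegative vectors indexed by $E$, with finitely many steps and a fixed initial value $x^0$. Fix numbers $a_e\in[-2,2]$ and $\ell\ge1$, and let $W=\sum_e a_ex_e$. Suppose that
\begin{itemize}
\item each step changes only the coordinates in a set $F$ that is determined by the past,
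\item each edge belongs to $F$ in at most $L$ steps, and
\item each step changes $x$ by at most $\ell$ in $\ell_1$-norm and changes $W$ by at most $12$.
\end{itemize}
Then for $0<\theta\le1/(40L\sqrt\ell)$ and $s>0$,
\[
\Pr\Bigl[W^{\mathrm{final}}-W^0\ge100\,\theta L\sum_e|a_e|x^0_e+s/\theta\Bigr]\le e^{-s}.
\]
\end{lemma}
\begin{proof}
Let $r_e$ be $L$ minus the number of steps so far in which $e\in F$, and let
\[
\Phi=\theta W+100\,\theta^2\sum_er_e|a_e|x_e .
\]
Condition on the past and consider one step, writing $\Delta$ for the change that it makes. Let $\nu=\sum_{e\in F}|a_e|x_e$ and $B=\sum_{e\in F}(r_e-1)|a_e|\Delta x_e$, evaluated with the values of $x_e$ and $r_e$ before the step. Then $\Delta\Phi=X-100\,\theta^2\nu$, where $X=\theta\Delta W+100\,\theta^2B$ has mean zero.

Nonnegativity gives $\E|\Delta x_e|\le2x_e$. Hence $\E|\Delta W|\le2\nu$ and $\E|B|\le2L\nu$. Also $|\Delta W|\le12$ and $|B|\le2L\ell$. So $|X|\le1$, and
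\[
\E X^2\le2\theta^2\cdot24\nu+2\cdot10^4\theta^4\cdot4L^2\ell\nu\le100\,\theta^2\nu .
\]
Thus $\E e^X\le1+\E X^2\le e^{100\theta^2\nu}$, and $e^\Phi$ is a supermartingale. Since $\Phi\ge\theta W$ at the end, Markov's inequality completes the proof.
\end{proof}

\section{Color-Epoch}
\label{sec:epoch}

In each epoch, every vertex divides its new edges into \emph{chunks} of $w$ edges, the last of which may be smaller. A vertex has at most $d/w+t\le N$ chunks over the whole stream. It numbers them consecutively, and we write $i_v(e)$ for the number of the chunk that contains $e$ at $v$. These numbers depend only on the input.

Vertex $v$ will use block $b$ only on its chunk number $h_v(b)$. So the blocks available to an edge $e=uv$ are
\[
\List(e)=\{\,b: h_u(b)=i_u(e)\text{ and }h_v(b)=i_v(e)\,\}.
\]
Let $j=\log D$, and put
\[
\pi=\frac{(1-p^2)DN}{w},\qquad \mu=\frac{\pi}{N^2D}=\frac{1-p^2}{Nw}.
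\]
Then $\pi=o(1)$ and $1-3p^2\le\mu d\le1$.

\begin{algorithmic}[1]
\Procedure{Color-Epoch}{$F$}
\Statex \textbf{\emph{Partition}}
\For{each $e\in F$, independently}
\State With probability $\rho$, reserve $e$; with probability $\pi$ for each $b\in\List(e)$, add $e$ to $G_b$
\Statex \qquad\qquad\{These outcomes are mutually exclusive, and possibly none of them occurs\}
\EndFor
\Statex \textbf{\emph{Shuffle}}
\For{each block $b$}
\State Color $G_b\cap F$ with the colors of block $b$, deterministically, by Vizing's Theorem
\For{$i=1,\dots,j$}
\State Uncolor each colored edge of $G_b\cap F$ with probability $p^2/L$
\State Pair the colors that differ only in bit $i$
\State Flip each component of each pair in $G_b\cap F$ with probability $1/2$
\EndFor
\EndFor
\Statex \textbf{\emph{Prune}}
\For{each colored edge $e\in F$, with color $\alpha$}
\State Mark each end of $e$ for $\alpha$ with probability $p$
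\State If either end is marked for $\alpha$, uncolor $e$
\EndFor
\State Write out the colored edges of $F$ and store the others
\State For each $v$, record its missing colors in the blocks $b$ whose chunk $h_v(b)$ lies in $F$
\EndProcedure
\end{algorithmic}

All edges of $G_b$ at a vertex lie in one chunk, and hence in one epoch. So the coloring is legal, and a color recorded as missing stays missing through the remaining epochs. After the last epoch, each vertex $v$ also records every block $b$ for which it has no chunk number $h_v(b)$. It then knows $M(v)$.

For the analysis, we also mark $v$ for $\alpha$ with probability $p$ when the procedure makes no such choice. Then each main color $\alpha$ has a set $Z_\alpha$ of marked vertices that contains each vertex independently with probability $p$. Let $U_\alpha$ be the set of vertices missing $\alpha$ after the last epoch. Note that $Z_\alpha\subseteq U_\alpha$.

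\begin{lemma}
\label{lem:typical}
With high probability the run is \emph{typical}, meaning that the following hold.
\begin{enumerate}[label=(\alph*)]
\item Every list has size $(1\pm p^2)K/N^2$. Consequently $\rho+\pi|\List(e)|\le1$ for every $e$.
\item For every block $b$ and every chunk of every vertex $v$, at most $2w/N$ edges $uv$ of the chunk satisfy $h_u(b)=i_u(uv)$.
\item Every $G_b$ has maximum degree less than $D$.
\item Every component in line 9 has at most $\ell=L^3t^2$ edges.
\item Every vertex has $(1\pm0.01)pd$ neighbors in every $Z_\alpha$.
\item $|M(v)|=O(pd)$ for every vertex $v$, and $|M(u)\cap M(v)|=O(p^2d)$ for every edge $uv$.
\end{enumerate}
In a typical run, the calls to \textproc{Color-Epoch} use $O(\rho nd)$ words.
\end{lemma}
\begin{proof}
We use Chernoff's bound and a union bound throughout. Recall that $d\ge t^{20}$ and $t\ge L^4$.

The size of a list is binomial with mean $K/N^2=\Omega(t^9)$, which gives (a). The consequence follows from $\pi K/N^2=\mu KD\le(1-p^2)(1-\rho)$. Since $G$ is simple, the count in (b) is binomial with mean at most $w/N=\Omega(t^{14})$.

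Given the values $h_v(b)$ and (a), the edges join $G_b$ independently with probability $\pi$ whenever $b$ is on their lists. So we may couple the run with independent coins, one per edge, that are independent of $h$ and show heads with probability $\pi$. Whenever (a) holds, $e$ joins $G_b$ exactly when $b\in\List(e)$ and its coin shows heads. Under this rule, given $h_v(b)$, the degree of $v$ in $G_b$ is binomial with mean at most $w\pi/N=(1-p^2)D$. As $p^4D=t$, this gives (c).

In each round, any $\ell$ consecutive edges of a two-colored component all survive line 7 with probability at most $e^{-L^2}$. This gives (d). Part (e) is immediate.

For (f), fix $h$ satisfying (a). Each edge at $v$ joins some block with probability at least $(1-p^2)\mu KD$, so at least $KD-O(p^2d)$ of them do. Line 7 uncolors $O(p^2d)$ of these over all rounds. Hence $v$ misses only $O(p^2d)$ main colors, apart from those removed by \emph{Prune}. That step removes each color at $v$ with probability at most $2p$, independently for different colors. A color that appears on different edges at $u$ and at $v$ is removed from both with probability at most $4p^2$, because those edges are disjoint. At most one color appears on $uv$ itself. This proves (f).

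Finally, the values $h_v(b)$ take $nK$ words and an epoch takes $O(pnd)$ words. Each vertex records $O(pd)$ colors and has $d-KD+|M(v)|=O(\rho d)$ stored edges.
\end{proof}

We now bound the imbalance discussed in Section~\ref{sec:strategy}. In the rest of the paper, whenever a main color $\alpha$ is fixed, we let $b$ be its block and write $U=U_\alpha$, $Z=Z_\alpha$, and $G'=G-G_b$.

\begin{lemma}
\label{lem:balance}
Fix a main color $\alpha$, sets $S,T\subseteq V$, and $s>0$. The probability that the run is typical and the inequality
\[
|S\cap U|-|T\cap U|\le\frac{8\,e_{G'}(S\cap Z,\,Z\setminus T)}{pd}+2sL^3t
\]
fails is at most $2e^{-s}$.
\end{lemma}
\begin{proof}
Let $\Out=e_G(S,V\setminus T)$ and $\In=e_G(V\setminus S,T)$. Let $\varphi=\mathbf 1_T-\mathbf 1_S$, and put $a_{uv}=\varphi(u)+\varphi(v)$ for each edge $uv$. Because $G$ is regular, $\Out-\In=d(|S|-|T|)$. Grouping $a_{uv}$ as $(\mathbf 1_T(v)-\mathbf 1_S(u))+(\mathbf 1_T(u)-\mathbf 1_S(v))$ shows that $\sum_e|a_e|\le\Out+\In$.

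We define $G_b$ by the coins from the proof of Lemma~\ref{lem:typical}, which agrees with the algorithm on typical runs. Its parts in different epochs are vertex-disjoint, so we may treat all epochs together.

\emph{A martingale.} Start with $x_e=\mu'$ for all $e$, where $\mu'=\mu(1-p^2/L)^j(1-p)^2$. Reveal the random choices that concern $\alpha$ in the following order.
\begin{enumerate}
\item For each vertex $v$ in turn, reveal $h_v(b)$. Multiply $x_e$ by $N\cdot\mathbf 1[h_v(b)=i_v(e)]$ for each edge $e$ at $v$.
\item For each edge $e$ in turn, reveal its coin and multiply $x_e$ by $\mathbf 1[\text{heads}]/\pi$.
\item For each round $i$, first reveal line 7 one edge at a time, multiplying $x_e$ by $\mathbf 1[e\text{ survives}]/(1-p^2/L)$. Then reveal the flips one component at a time. For each edge $e$ of the component, multiply $x_e$ by $2$ if bit $i$ of its new color agrees with $\alpha$, and by $0$ otherwise.
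\item For each edge $e$ that now has color $\alpha$, reveal the marks at its ends and multiply $x_e$ by $\mathbf 1[\text{neither is marked}]/(1-p)^2$.
\end{enumerate}
Every multiplier has conditional mean 1. Each edge takes part in at most $2j+4\le L$ steps. At the end, $x_e$ is 1 if $e$ is written with color $\alpha$, and 0 otherwise. A nonzero coordinate never decreases except to zero, so $x_e\le1$ throughout. We stop the process early if the choices revealed so far violate (b), (c), or (d). This never happens in a typical run.

We check the last hypothesis of Lemma~\ref{lem:martingale}. Before the step for a vertex $v$, property (b) shows that each chunk of $v$ has total weight at most $\mu'(w+N\cdot2w/N)\le3/N$. So the total weight at $v$ is at most 3 both before and after the step. The step therefore changes $x$ by at most 6 and $W$ by at most 12. A step for a single edge changes $x$ by at most 1 and $W$ by at most 2.

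A flip changes $x$ by at most $\ell$, by (d). Before the flip in round $i$, all edges of the component have the same value $\xi\le1$, because their colors agree in the first $i-1$ bits. The flip changes $W$ by $\pm\xi$ times the alternating sum of $a_e$ along the component. This sum telescopes. It is zero for a cycle, and it is $\pm\varphi(u)\pm\varphi(v)$ for a path with ends $u$ and $v$. So $W$ changes by at most 2.

\emph{The imbalance.} Apply Lemma~\ref{lem:martingale} with $\theta=p/L^3$, which is at most $1/(40L\sqrt\ell)$. Except with probability $e^{-s}$,
\[
W^{\mathrm{final}}-W^0\le\frac{p(\Out+\In)}d+sL^3t .
\]
In a typical run $W^{\mathrm{final}}=\sum_{v\notin U}\varphi(v)$, while $W^0=\mu'd\sum_v\varphi(v)$. Put $p'=1-\mu'd$, which lies in $[p,3p]$. Then
\begin{equation}
\label{eq:imbalance}
|S\cap U|-|T\cap U|=p'\,\frac{\Out-\In}d+W^{\mathrm{final}}-W^0\le\frac{4p\cdot\Out}d+sL^3t .
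\end{equation}

\emph{The boundary.} If $\Out=0$ we are done. Otherwise, let $Y$ count the pairs $(u,v)$ counted by $\Out$ for which $u,v\in Z$ and the coin of $uv$ shows tails. Then $Y\le e_{G'}(S\cap Z,Z\setminus T)$ and $\E Y\ge\frac34p^2\,\Out$. In Janson's inequality we have $\Lambda\le(2p^2+4dp^3)\Out\le5dp^3\,\Out$. Take $z=\frac14p^2\,\Out+10pds$, so that $z^2\ge10dp^3s\,\Out\ge2\Lambda s$. Except with probability $e^{-s}$, we get $Y\ge\frac12p^2\,\Out-10pds$. This means that
\[
\frac{4p\cdot\Out}d\le\frac{8Y}{pd}+80s .
\]
Substituting into~\eqref{eq:imbalance} proves the lemma.
\end{proof}

\section{Fill-Colors}
\label{sec:fill}

\textproc{Fill-Colors} first gives each main color $\alpha$ its own graph $H_\alpha$ of reserved edges on the vertex set $U_\alpha$. It then chooses a matching in each of these graphs. Put
\[
J=\Bigl\lfloor\frac{Lp^2d}{100}\Bigr\rfloor,\qquad \zeta=\frac{100}{pd},\qquad \gamma=\frac{80L^6t^2}{d}.
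\]
Then $\rho/J\ge\zeta L^2$ and $2\zeta L^2\le\gamma\le0.01$. In a typical run, $|M(u)\cap M(v)|\le J$ for every edge $uv$.

While the colors are processed, let $f(v)$ count the processed colors that are still missing at $v$, and let $g(v)$ count the unprocessed colors missing at $v$. The matchings are chosen using the potential
\[
\Psi=\sum_v2^{f(v)}(1+3\gamma)^{g(v)} .
\]

\begin{algorithmic}[1]
\Procedure{Fill-Colors}{{}}
\For{each reserved edge $uv$, independently}
\State Choose $i\in[J]$ uniformly at random
\State If $M(u)\cap M(v)$ has an $i$th color $\alpha$, add $uv$ to $H_\alpha$
\EndFor
\For{each main color $\alpha$}
\State Choose the matching of $H_\alpha$ that minimizes the new value of $\Psi$
\State Color it by $\alpha$ and write it out
\EndFor
\EndProcedure
\end{algorithmic}

The graphs $H_\alpha$ are edge-disjoint, so the coloring stays legal. Line 6 asks for a matching that covers a vertex set of maximum weight. The coverable sets form a matroid, so the greedy algorithm and Edmonds' matching algorithm find it in polynomial time and linear space~\cite{Sch03}.

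The analysis has three steps. We find a fractional matching on $U_\alpha$, transfer it to $H_\alpha$, and then bound the potential.

\paragraph*{Step 1: A Fractional Matching}

Lemma~\ref{lem:balance} is too weak for a union bound over all pairs of sets. We apply it only to pairs that are described by fingerprints.

\begin{lemma}
\label{lem:fractional}
With high probability, for every main color $\alpha$ the graph $G'[U]$ has a $(\zeta,\gamma)$-matching.
\end{lemma}
\begin{proof}
Let $z$ and $z'$ be the adjacency matrices of $G$ and $G'$, each divided by $pd$. Let $r=L^2/(pd)$. For any sets $Q_1,Q_2\subseteq V$, define
\[
T^*=\{v\in V:z(v,Q_1)/r\ge0.03\},\qquad S^*=\{v\in V:z(v,Q_2)/r\ge0.92\}.
\]
These sets depend only on $G$, $Q_1$, and $Q_2$. There are at most $(2n)^k$ pairs with $|Q_1|+|Q_2|=k$. Apply Lemma~\ref{lem:balance} to each of them with $s=10kL$. With high probability the run is typical and, for all colors and all such pairs,
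\begin{equation}
\label{eq:container}
|S^*\cap U|-|T^*\cap U|\le8\,z'(S^*\cap Z,\,Z\setminus T^*)+20kL^4t .
\end{equation}
(For $k=0$ both sets are empty and there is nothing to prove.) Assume from now on that this holds, and fix $\alpha$. By (c), $0\le z(v,X)-z'(v,X)\le D/(pd)\le0.01$ for all $v$ and $X$.

By Hoffman's theorem, it suffices to show for every $S\subseteq U$ that
\[
\Sigma:=\sum_{v\in U}\min\{1,\,100z'(v,S)\}\ge(1-\gamma)|S| .
\]
Let $Q_1$ be a fingerprint of $S$ with respect to $z$. If $v\in T^*$, then $z'(v,S)\ge0.01$, and the term of $v$ equals 1. If $v\notin T^*$, then $z'(v,S)\le0.04$, and the term of $v$ is at least $25z'(v,S)$. Write $o(u)=z'(u,Z\setminus T^*)$. Since $Z\subseteq U$,
\begin{equation}
\label{eq:hall}
\Sigma\ge|T^*\cap U|+25\sum_{u\in S}o(u).
\end{equation}
We may assume that $|T^*\cap U|\le|S|$, since otherwise we are done.

Let $Q_2$ be a fingerprint of $T^*\cap Z$. Then $k=|Q_1|+|Q_2|\le4r|S|$. By (e), $z(u,Z)\in[0.99,1.01]$ for every $u$, so this fingerprint estimates $z(u,T^*\cap Z)$ to within $0.02$. Consequently:
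\begin{itemize}
\item if $u\notin S^*$, then $z(u,T^*\cap Z)\le0.94$, so $o(u)\ge0.04$ and $1-25\,o(u)\le0$;
\item if $u\in S^*$, then $z(u,T^*\cap Z)\ge0.90$, so $o(u)\le0.11$ and $1-8\,o(u)\ge0$.
\end{itemize}
Using these two facts and then~\eqref{eq:container},
\[
\sum_{u\in S}\bigl(1-25\,o(u)\bigr)\le\sum_{u\in S^*\cap U}\bigl(1-8\,o(u)\bigr)\le|T^*\cap U|+20kL^4t\le|T^*\cap U|+\gamma|S| .
\]
Together with~\eqref{eq:hall}, this gives $\Sigma\ge(1-\gamma)|S|$.
\end{proof}

\paragraph*{Step 2: Sampling the Edges}

The graph $H_\alpha$ is only a sparse sample of the edges inside $U_\alpha$. The next lemma shows that sampling loses little.

\begin{lemma}
\label{lem:sample}
Suppose that a graph on $U\subseteq V$ has a $(\zeta,\gamma)$-matching $x$. Let $H$ contain each of its edges independently, each with probability at least $\zeta L^2$. Then, with probability $1-O(n^{-9})$, there is a distribution on the matchings of $H$ that leaves each vertex of $U$ uncovered with probability at most $3\gamma$.
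\end{lemma}
\begin{proof}
By discarding edges at random, we may assume that each edge $e$ lies in $H$ with probability exactly $L^2x_e$. We view $x$ as a symmetric matrix. We first show that $H$ has a $(2/L^2,2\gamma)$-matching, by checking that
\begin{equation}
\label{eq:sparsehall}
(1-2\gamma)|S|\le|T|+\frac2{L^2}\,e_H(S,U\setminus T)\qquad\text{for all }S,T\subseteq U.
\end{equation}
Put $\beta=x(S,U\setminus T)$, and note that $\beta\ge(1-\gamma)|S|-|T|$. So~\eqref{eq:sparsehall} is automatic unless
\[
S\ne\emptyset,\qquad |T|\le|S|,\qquad \beta\ge\gamma|S| .
\]
For such a pair, it is enough that $e_H(S,U\setminus T)\ge L^2\beta/2$. This count has mean $L^2\beta$, and each edge contributes at most 2 to it. By Chernoff's bound, it falls short with probability at most $e^{-L^2\beta/16}$.

Each such pair has a short description. First observe that
\[
x(U\setminus S,T)\le|T|-x(S,T)\le|T|-(1-\gamma)|S|+\beta\le2\beta .
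\]
Let $Q$ be a fingerprint of $S$ with respect to $x$, so that $|Q|\le2\zeta L^2|S|\le\beta$. Define
\[
T_0=\{v\in U:x(v,Q)/(\zeta L^2)\ge1/2\},\qquad S_0=\{u\in U:x(u,T)\ge1/2\}.
\]
Each vertex of $T_0\setminus T$ contributes at least $1/3$ to $x(S,U\setminus T)$, and so does each vertex of $S\setminus S_0$. Each vertex of $T\setminus T_0$ contributes at least $1/3$ to $x(U\setminus S,T)$, and so does each vertex of $S_0\setminus S$. Hence the three sets $Q$, $T\triangle T_0$, and $S\triangle S_0$ have total size $k\le19\beta$.

These three sets determine $T$ and then $S$. They are not all empty, because $S\ne\emptyset$. There are at most $(3n)^k$ triples of total size $k$. So~\eqref{eq:sparsehall} fails with probability at most $\sum_{k\ge1}(3n)^ke^{-L^2k/304}=O(n^{-9})$. Let $x'$ be the $(2/L^2,2\gamma)$-matching that Hoffman's theorem then provides.

It remains to deal with odd sets. A set of $y\le1/\gamma$ vertices spans at most $y^2\zeta L^2/2\le y$ edges of $H$ in expectation. It spans $10yL$ or more with probability at most $2^{-10yL}$. With probability $1-O(n^{-9})$, no such set does. Then each odd set of size $3\le y\le1/\gamma$ contains weight at most $20y/L\le(y-1)/2$ under $x'$. Each set of size $y>1/\gamma$ contains weight at most $(1-\gamma)y/2\le(y-1)/2$ under $(1-\gamma)x'$. By Edmonds' theorem, $(1-\gamma)x'$ is a convex combination of matchings. Its weight at every vertex is at least $1-3\gamma$.
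\end{proof}

\paragraph*{Step 3: Choosing the Matchings}

We can now prove the guarantee used in Section~\ref{sec:main}.

\begin{lemma}
\label{lem:fill}
With high probability, \textproc{Fill-Colors} uses $O(\rho nd)$ words and leaves $O(L^6t)$ main colors missing at each vertex.
\end{lemma}
\begin{proof}
In a typical run, the procedure works only on the stored edges and the sets $M(v)$, so the space bound follows from Lemma~\ref{lem:typical}.

Fix a main color $\alpha$ in block $b$. Condition on $h$ satisfying (a), on the coins for $b$, and on all choices made for $b$ in \emph{Shuffle} and \emph{Prune}. These determine $G'$ and $U$. Suppose that $G'[U]$ has a $(\zeta,\gamma)$-matching, as Lemma~\ref{lem:fractional} promises.

Under this conditioning, the edges of $G'$ are still reserved independently, each with probability at least $\rho$. Given the outcome of all the epochs, each reserved edge inside $U$ joins $H_\alpha$ independently with probability $1/J$, provided that the run is typical. If it is not, we define $H_\alpha$ by fresh coins of this bias, for the analysis only. Thus $H_\alpha$ contains each edge of $G'[U]$ independently with probability at least $\rho/J\ge\zeta L^2$. By Lemma~\ref{lem:sample} and a union bound, with high probability every $H_\alpha$ has a distribution on matchings that leaves each vertex of $U_\alpha$ uncovered with probability at most $3\gamma$.

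Suppose that we processed $\alpha$ with a matching drawn from this distribution. For $v\in U_\alpha$, the factor $2^{f(v)}$ would grow by a factor of at most $1+3\gamma$ in expectation, and $g(v)$ would drop by one. The other terms of $\Psi$ would not change. So $\Psi$ would not increase in expectation, and the minimizing matching does not increase it either.

Initially $f(v)=0$, and $g(v)=O(pd)$ by (f). At the end, therefore, every vertex satisfies
\[
f(v)\le\log\Psi\le\log n+O(\gamma pd)=O(L^6t).\qedhere
\]
\end{proof}

\appendix
\section{Making the Graph Regular}
\label{app:regular}

We turn the input stream into the stream of a simple $d$-regular supergraph on $O(n)$ vertices, using one degree counter per vertex. Add an isolated vertex if necessary so that $n$ is odd, and name the vertices $v_i$ for $i\in\mathbb Z_n$. We may assume that $d<n$. Introduce new vertices $v_i'$, $y_i$, and $y_i'$ for each $i$.

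When an edge $v_iv_k$ arrives, pass on both $v_iv_k$ and $v_i'v_k'$. When the input ends, do the following for every $i\in\mathbb Z_n$ and $0\le k<d$:
\begin{itemize}
\item if $k<d-\deg(v_i)$, pass on $v_iy'_{i+k}$ and $v_i'y_{i-k}$;
\item otherwise, pass on $y_{i-k}y'_{i+k}$.
\end{itemize}
Each $v_i$ and $v_i'$ now has degree $d$. Each $y_i$ and $y_i'$ receives exactly one edge for every value of $k$, so it also has degree $d$. No edge is repeated, because $d<n$ and the map $(i,k)\mapsto(i-k,i+k)$ is injective for odd $n$.

The new stream depends only on the input. We run \textproc{Stream-Color} on it and write out only the edges of the original graph.

\end{document}
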